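\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=false]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}

\title{A Spectral Pati-Salam Model with a Standard Model Vacuum and a Stable Proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a spectral Pati-Salam model whose only absolute minimum is the standard model vacuum, with no tachyons and no pseudo-Goldstone bosons. It keeps the algebra $\mathbb{H}\oplus\mathbb{H}\oplus M_4(\mathbb{C})$, satisfies the first order condition, and reproduces prescribed Yukawa matrices, neutrino masses and Higgs self-coupling within explicit bounds. The price is a set of heavy vector-like fermions. We show that the usual Hilbert space admits no such vacuum for any Dirac operator, that our scalar sector is the smallest possible under the first order condition, and that the proton is stable to all orders of perturbation theory.
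\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry a gauge theory is specified, together with its Higgs sector, by the product of spacetime with a finite spectral triple. The triple consists of an algebra $\mathcal{A}$, a Hilbert space $\mathcal{H}$ of fermions and a Dirac operator $D$, and it carries a grading $\gamma$ and a real structure $J$. Gauge and scalar fields are fluctuations of the Dirac operator, and their Lagrangian is the spectral action \cite{CC97}. The scalar potential is therefore fixed by the same data that fix the fermion masses. One cannot add a term to it in order to select a vacuum.

Write $\hat a=JaJ^{-1}$. The first order condition is $[[D,a],\hat b]=0$ for all $a,b\in\mathcal{A}$. Whether or not it holds, the fluctuated operator is
\begin{align}\label{eq-pert}
\Phi=\sum_{i,j}a_i\hat a_j\,D\,b_i\hat b_j,\qquad
\sum_i a_ib_i=1,\qquad \sum_i a_i\otimes b_i=\sum_i b_i^*\otimes a_i^* .
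\end{align}
The elements $\sum a_i\otimes b_i$ form a semigroup, so a fluctuation of $\Phi$ is again a fluctuation of $D$ \cite{CCS-inner}. Dropping the first order condition, the authors of \cite{CCS-PS,CCS-GUT} obtained Pati-Salam models, with composite or with fundamental Higgs fields, from the algebra
\begin{align}\label{eq-alg}
\mathcal{A}=\mathbb{H}_R\oplus\mathbb{H}_L\oplus M_4(\mathbb{C}).
\end{align}
Recent reviews describe these models as breaking to the standard model \cite{Aydemir25,CK26}.

Such a model has to pass two tests. Its potential must produce that breaking, and its colored scalars must not destabilize the proton. Karimi \cite{Karimi} examined both for the fundamental Higgs fields, with no family structure. He found that the desired vacuum is unstable and that proton decay is absent at tree level up to dimension nine. He pointed to the lack of adjoint scalars, and concluded that the existing framework cannot provide an acceptable breaking. We know of no later model on the algebra (\ref{eq-alg}) for which a stable standard model vacuum has been established.

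Here we give such a model (Result \ref{res-main}). Two obstructions lead to it. With the usual Hilbert space, the instability persists for every Dirac operator and every number of families, including the composite model (Result \ref{res-min}). With any Hilbert space, the first order condition forces an adjoint scalar to have a VEV (Result \ref{res-adj}). We then obtain an $SU(2)_R$ triplet from vector-like fermions and write the whole potential as a sum of nonnegative terms. Finally we extend the statement on proton decay to all orders and all operator dimensions (Result \ref{res-B}).

Several ingredients are known. Krajewski showed that orientable finite geometries with the first order condition have no adjoint scalars \cite{Krajewski}, and non-orientable ones are classified in \cite{Cacic}. Orientability already fails for the right handed neutrino of the spectral standard model \cite{Stephan06}. Vector-like fermions and seesaw partners were introduced in finite geometries in \cite{SS07,Stephan09}, and in ordinary Pati-Salam models they are used to separate quark and lepton masses \cite{DDV,IKOO}. The lowering of the Higgs self-coupling by a heavy singlet is the mechanism of \cite{CC12}. Earlier obstructions of a related kind concern leptoquarks \cite{PSS} and unification in the Connes-Lott scheme \cite{LMMS}.

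\section{Symmetry Breaking in Spectral Pati-Salam Models}\label{sec-sb}

The irreducible representations of $\mathcal{A}$ are $V_R$, $V_L$, $V_4$ and the conjugate $V_{\bar 4}$. The Hilbert space is a sum of bimodules $(i,j)=\Hom(V_j,V_i)$ \cite{Krajewski,Cacic}. On these, $a$ acts by left multiplication, $\hat a\xi=\xi a^*$, and $J\xi=\xi^\dagger$ lies in a copy of $(j,i)$. We work in KO-dimension six, where $J^2=1$, $JD=DJ$ and $J\gamma=-\gamma J$. Orientability and Poincar\'e duality are not assumed.

The $\gamma=1$ subspace $\mathcal{H}^+$ contains each right handed Weyl fermion once, and $\mathcal{H}=\mathcal{H}^+\oplus J\mathcal{H}^+$. An odd self-adjoint operator $\Phi$ commuting with $J$ is equivalent to the symmetric form $W(\xi,\eta)=\langle J\xi,\Phi\eta\rangle$ on $\mathcal{H}^+$. The matrix $\mathcal{M}$ of this form is the fermion mass matrix, and we write $\mathcal{W}(\xi)=\frac12W(\xi,\xi)$ for the mass terms. Using the last condition in (\ref{eq-pert}), a fluctuation replaces $W$ by
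\begin{align}\label{eq-W}
W'(\xi,\eta)=\sum_{i,j}W(b_j\xi a_i,\;b_i\eta a_j).
\end{align}

On flat spacetime, the usual expansion of the spectral action $\Tr f(D_A/\Lambda)$ through dimension four gives, up to a constant and a total derivative \cite{CC97,vS},
\begin{align}\label{eq-lag}
L&=\frac{f_0}{8\pi^2}\Big(\Tr(\nabla\Phi)^2+\tfrac13\Tr F_{\mu\nu}F^{\mu\nu}+2V\Big),\\ \nonumber
V&=\tfrac12\Tr(\Phi^2-\mu^2)^2=\Tr(\mathcal{M}\mathcal{M}^\dagger-\mu^2)^2 .
\end{align}
Here $f_0=f(0)$, $\mu^2=2f_2\Lambda^2/f_0$ and $f_2=\int_0^\infty uf(u)\,du$. The unimodular gauge group is $SU(2)_R\times SU(2)_L\times SU(4)$, but $V$ is invariant under the full unitary group $U(\mathcal{A})$. We call a minimum \emph{nondegenerate} if the Hessian of $V$ is positive transversally to the gauge orbit, so that there are neither tachyons nor pseudo-Goldstone bosons.

The basis vectors of $V_R$ have hypercharges $\frac12,-\frac12$, and those of $V_4$ have $\frac12,-\frac16,-\frac16,-\frac16$. An element of $(R,4)$ is thus a $2\times4$ matrix with rows $(\nu,u)$ and $(e,d)$. We denote the $2\times 4$ matrix units by $E_{aI}$, the Hilbert-Schmidt norm by $\|\cdot\|$, and put $\varepsilon=i\sigma_2\in\mathbb{H}$.

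\subsection{The usual Hilbert space}

The models of \cite{CCS-PS,CCS-GUT} have $\mathcal{H}^+=\big((R,4)\oplus(4,L)\big)\otimes\mathbb{C}^N$. The set of fluctuations depends on $D$ and is in general not a linear space. An unstable direction of the fundamental model need not belong to this set, so we look for a direction that is present for every $D$.

\begin{result}\label{res-min}
Take this Hilbert space with any $N$ and any $D$. Let $\Phi$ be a fluctuation that preserves color and electric charge and gives the right handed neutrinos a Majorana matrix $M\neq0$. Let $m_t$ and $m_\tau$ be its largest up quark and charged lepton masses. If $m_t^2+m_\tau^2<\mu^2$, then $\Phi$ is not a local minimum of $V$ among the fluctuations of $D$. In particular, no configuration that breaks the gauge group exactly to the standard model group is a local minimum.
\end{result}

By color and charge conservation, the restriction of $W$ to $(R,4)\otimes\mathbb{C}^N$ is $\sum M_{ab}\,\xi^a_{11}\eta^b_{11}$. Let $n\in M_4(\mathbb{C})$ be the matrix unit with entry $(2,1)$, and regard $\varepsilon$ as an element of $\mathbb{H}_R$. For real $\beta$, fluctuate $\Phi$ with
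\[
1\otimes1+\beta\,(n\otimes\varepsilon+\varepsilon^*\otimes n^*).
\]
This satisfies (\ref{eq-pert}), because $n$ and $\varepsilon$ lie in different summands. In (\ref{eq-W}) the terms with $\beta$ contribute only when both arguments are in $(R,4)$, and there
\[
W'(\xi,\eta)=\sum M_{ab}\tr(\xi^a\Gamma\eta^b\Gamma),\qquad
\Gamma=\sum_i a_iE_{11}^Tb_i=E_{11}^T+\beta E_{22}^T .
\]
The mass terms therefore change by $\beta\,u^TMe+\frac12\beta^2d^TMd$, where $u$ and $d$ have the first color.

The second term changes $V$ only at order $\beta^4$. The first acts in the block of $\mathcal{M}$ that contains $(u,e)$ and their Dirac partners:
\[
\begin{pmatrix}\beta\widetilde M&\widetilde m\\ \widetilde m^T&0\end{pmatrix},\qquad
\widetilde M=\begin{pmatrix}0&M\\M&0\end{pmatrix},\qquad \widetilde m=\begin{pmatrix}m_u&0\\0&m_e\end{pmatrix},
\]
with $m_u,m_e$ the Dirac mass matrices. To order $\beta^2$, the trace of $\mathcal{M}\mathcal{M}^\dagger$ grows by $\beta^2\|\widetilde M\|^2$ and the trace of its square by $4\beta^2\|\widetilde m^\dagger\widetilde M\|^2$. Hence
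\begin{align}\label{eq-tach}
V(\beta)-V(0)=4\beta^2\big(\|m_u^\dagger M\|^2+\|m_e^\dagger M\|^2-\mu^2\|M\|^2\big)+O(\beta^4).
\end{align}
The bracket is at most $(m_t^2+m_\tau^2-\mu^2)\|M\|^2$, which proves the first claim. If the standard model group is unbroken, $M$ is the only possible entry of $\mathcal{M}$, and it must be nonzero for anything to be broken. This proves the second claim.

The unstable field is the leptoquark that couples to $u_Re_R$. In the composite model our curve changes only the field called $\Delta$ in \cite{CCS-PS}. The local minimum reported there in the $\Delta$ directions can therefore exist only if the Dirac masses are of order $\mu$.

Higher terms of the spectral action do not rescue the standard model configuration. For constant fields the complete potential is $\Tr F(\mathcal{M}\mathcal{M}^\dagger)$, with $F(x)$ a positive multiple of $\int_0^\infty f(\sqrt{u+x}/\Lambda)\,u\,du$. Integration by parts gives $F'(0)<0$ for a positive cutoff function. When the Dirac masses vanish, the change along our curve is $2\beta^2F'(0)\|M\|^2+o(\beta^2)$, which is again negative.

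\subsection{The need for an adjoint scalar}

We now allow any Hilbert space and impose the first order condition, which then holds for every fluctuation $\Phi$. Define
\[
X=\Phi-\int_{U(\mathcal{A})}u\Phi u^*\,du,\qquad X^\circ=JXJ^{-1},\qquad \Phi_0=\Phi-X-X^\circ .
\]
Since $u\Phi u^*-\Phi=u[\Phi,u^*]$, the operator $X$ commutes with every $\hat b$. It follows that $X^\circ$ commutes with $\mathcal{A}$, and that $\Phi_0$ commutes with both actions. A gauge transformation or a fluctuation leaves $\Phi_0$ fixed and replaces $X$ by $uXu^*$ or by $\sum a_iXb_i$.

As a left module, $\mathcal{H}=\bigoplus_iV_i\otimes\mathcal{E}_i$. The blocks of $X$ lie in $\Hom(V_k,V_i)\otimes\Hom(\mathcal{E}_k,\mathcal{E}_i)$. The diagonal blocks are traceless on $V_i$, so they are the adjoint scalars.

\begin{result}\label{res-adj}
In any finite geometry over $\mathcal{A}$ that satisfies the first order condition, a nondegenerate minimum with the standard model as unbroken gauge algebra has a nonzero VEV for an adjoint of $SU(2)_R$ or $SU(4)$. Such a geometry is not orientable. If it also contains a Higgs doublet, it has at least $23$ real scalars.
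\end{result}

Suppose that the diagonal blocks of $X$ vanish. The only off-diagonal standard model singlets are $E_{11}\in\Hom(V_4,V_R)$, $\varepsilon\bar E_{11}\in\Hom(V_{\bar4},V_R)$ and their adjoints. So $X=X(E_{11})$, where
\[
X(\Delta)=\Xi+\Xi^\dagger,\qquad \Xi=\Delta\otimes Z+\varepsilon\bar\Delta\otimes Z',
\]
and $Z,Z'$ are not both zero. For $q\in\mathbb{H}_R$ and $n\in M_4(\mathbb{C})$ we have $q\varepsilon=\varepsilon\bar q$. Adding $q\otimes n+n^*\otimes q^*$ to $1\otimes 1$ therefore shifts $\Delta$ by $qE_{11}n$. Sums of these shifts reach every complex $2\times4$ matrix $\Delta$. Write
\begin{align}\label{eq-r}
\Delta\Delta^\dagger=\tfrac12p+\vec r\cdot\vec\sigma,\qquad p=\tr\Delta\Delta^\dagger .
\end{align}

The potential is an even polynomial in $\Delta$, invariant under $SU(2)_R\times U(4)$, so its quadratic part is a multiple of $p$. Its quartic part is $\frac12\Tr(X+X^\circ)^4$. Terms odd in $X$ vanish, because conjugation by $(-1,1,1)\in\mathcal{A}$ reverses $X$ and fixes $X^\circ$. Now consider a term with two factors $X(\Delta)$ and two factors $X^\circ(\Delta')$. Conjugation by $u$ rotates only $\Delta$, and conjugation by $\hat u$ rotates only $\Delta'$. Such a term is thus a multiple of $pp'$.

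There remains $\Tr X^4=2\Tr(\Xi\Xi^\dagger)^2$, where
\[
\Xi\Xi^\dagger=\tfrac12p\,(ZZ^\dagger+Z'Z'^\dagger)+\vec r\cdot\vec\sigma\otimes(ZZ^\dagger-Z'Z'^\dagger).
\]
Therefore $V$ is a function of $p$ plus $4\|ZZ^\dagger-Z'Z'^\dagger\|^2|\vec r|^2$. Along $\Delta=\cos\theta\,E_{11}+\sin\theta\,E_{22}$ we have $p=1$ and $|\vec r|^2=\frac14\cos^22\theta$, so
\begin{align}\label{eq-theta}
V(\theta)=V(0)-\|ZZ^\dagger-Z'Z'^\dagger\|^2\sin^22\theta .
\end{align}
The tangent $E_{22}$ is not a gauge direction, since infinitesimal gauge transformations of $E_{11}$ have no $(2,2)$ entry. This colored field is either tachyonic or flat. Hence a nondegenerate minimum needs a nonzero diagonal block, and unbroken $SU(2)_L$ excludes the block on $V_L$.

The second claim now follows from Krajewski's argument \cite{Krajewski}. Orientability means $\gamma=\sum a_k\hat b_k$, and this makes $\gamma$ a scalar on the sum of all copies of a given $(i,j)$. A diagonal block of $X$ preserves that sum and anticommutes with $\gamma$, so it would vanish.

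For the last claim, adjoint VEVs cannot lower the rank, so a field $\Delta$ with $16$ real components is needed. An adjoint has at least $3$ components, and a multiplet containing a weak doublet has at least $4$.

\subsection{A geometry with the standard model vacuum}

The bound of $23$ is attained. Below, $Y_u,Y_d,Y_e$ are the standard model Yukawa matrices, $C$ is the coefficient of the dimension five neutrino mass operator, and $\lambda_H$ is the coefficient of $|H|^4$.

\begin{result}\label{res-main}
Let $g>0$ and $f_0=\pi^2/(14g^2)$. Choose $3\times3$ matrices $Y_u,Y_d,Y_e$ and $C=C^T$, with $Y_u$ and $C$ invertible, and a number $\lambda_H$, such that
\begin{align}\label{eq-bounds}
\|Y_u\|^2+\|Y_d\|^2+2\|Y_e\|^2\le\tfrac74g^2,\qquad 0<\lambda_H<\tfrac78g^2 .
\end{align}
For every sufficiently large $\mu$ there is a finite geometry over $\mathcal{A}$, satisfying the first order condition, with the following properties.
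\begin{enumerate}
\item The three gauge couplings equal $g$. The scalars are a real $(3_R,1_L,1)$, a complex $(2_R,1_L,4)$ and a real $(2_R,2_L,1)$.
\item The absolute minima of $V$ form one nondegenerate gauge orbit. The unbroken group is the standard model group or $SU(3)\times U(1)_{\rm em}$, according to the sign of one nonzero mass parameter. This parameter can be taken arbitrarily small.
\item When it is small, the only light fields are those of the standard model with three families and one Higgs doublet. Their tree level couplings are $Y_u,Y_d,Y_e,C$ and $\lambda_H$.
\end{enumerate}
\end{result}

The rest of this section proves this statement. The scalars are a traceless Hermitian matrix $T=\vec t\cdot\vec\sigma$ on $V_R$, a matrix $\Delta\in\Hom(V_4,V_R)$, and a quaternion $\phi\in\Hom(V_L,V_R)$ with $\phi\phi^\dagger=|\phi|^2$. We fix two positive numbers $t_0$ and $v$, which will be the VEVs of $T$ and $\Delta$. The space $\mathcal{H}^+$ is the sum of three sectors.

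The \emph{matter sector} has three families, each consisting of
\[
Q\in(4,L),\qquad \psi_1,\psi_2,\psi_3\in(R,4),\qquad \chi_1,\chi_2\in(4,R),\qquad S\in(R,R).
\]
With $\Pi_\pm=\frac12(1\pm T/t_0)$, its mass terms are
\begin{align}\label{eq-Wm}
\mathcal{W}_{\rm m}={}&m\tr\big(\psi_2\chi_1\Pi_++\psi_1\chi_1\Pi_-+\psi_3\chi_2\big)
+\frac mv\tr\big(S(\psi_1+\psi_2)\Delta^\dagger\big)+\frac mv\tr(\chi_2S\Delta)\\ \nonumber
&+\frac1{2t_0}\sum_{a,b}M_{ab}\tr(S_aS_bT)+\sum_{j=1}^3\sum_{a,b}(Y_j)_{ab}\tr(\psi_{jb}Q_a\phi^\dagger).
\end{align}
The first line is diagonal in the family index. We take $(Y_1,Y_2,Y_3)=(Y_u,Y_d,\sqrt2\,Y_e)$ and denote this $3\times9$ matrix by $Y$. The mass $m>0$ and the symmetric matrix $M$ are chosen in section \ref{sec-fm}, independently of the other sectors.

The \emph{breaking sector} consists of $\zeta\in\Hom(V_L,\mathcal{K})$ and $\zeta'\in\Hom(\mathcal{K},V_L)$, where $\mathcal{K}=V_R\oplus(V_R\oplus V_4)\oplus(V_R\oplus V_L)$. Its mass term is $\tr(\zeta\zeta'\Theta)$, with real parameters in
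\begin{align}\label{eq-Theta}
\Theta=(m_1+y_1T)\ \oplus\ \begin{pmatrix}m_2-T&z\Delta\\0&m_3\end{pmatrix}\ \oplus\
\begin{pmatrix}y_2T&w\phi\\ w\phi^\dagger&m_4\end{pmatrix}.
\end{align}

The \emph{spectators} are five pairs $(4,L)\oplus(L,4)$, one $(L,L)$ and three $(4,4)$. They have the constant mass terms $\mu\tr(\xi\eta)$ for a pair and $\frac12\mu\tr(\xi\xi)$ otherwise. They add only a constant to $V$ and serve to equalize the gauge couplings. All fermions beyond the three usual families form a real representation, so there are no gauge anomalies.

We define $D$ by these mass terms, evaluated at any point where $T,\Delta,\phi$ are all nonzero. Every term has the form $\tr(\xi\eta G)$, with $G$ one of $1,T,\Delta,\Delta^\dagger,\phi,\phi^\dagger$. So $D$ is a sum of left and right multiplications, tensored with maps between the copies of the bimodules. Then $[D,a]$ contains only left multiplications, and the first order condition holds.

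By (\ref{eq-W}) and $\sum a_ib_i=1$, a fluctuation replaces each $G$ by $\sum a_iGb_i$. This leaves $1$ fixed, keeps $\phi$ quaternionic and respects adjoints. It keeps $T$ Hermitian and in $i\mathbb{H}$, hence traceless. All values of the three fields are reached independently. Indeed, adding $a\otimes b+b^*\otimes a^*$ to $1\otimes1$, with $a\in\mathbb{H}_R$ and $b$ in $M_4(\mathbb{C})$ or $\mathbb{H}_L$, shifts only $\Delta$ or only $\phi$. Adding a real multiple of $u\otimes u^*-1_R\otimes1_R$, with $u\in SU(2)_R$, shifts only $T$. In each case the shifts span the corresponding irreducible representation.

The Dynkin indices of $\mathcal{H}^+$, with $\frac12$ for a fundamental, are as follows.
\begin{center}
\begin{tabular}{l|ccc|c}
 & matter & breaking & spectators & total\\ \hline
$SU(2)_R$ & 36 & 6 & 0 & 42\\
$SU(2)_L$ & 6 & 14 & 22 & 42\\
$SU(4)$ & 18 & 2 & 22 & 42
\end{tabular}
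\end{center}
By (\ref{eq-lag}), a factor with index $I$ has coupling $g^2=3\pi^2/(f_0I)$. This proves property 1.

To normalize $\phi$, note that its contribution to $\mathcal{M}$ in the matter sector has the singular values of $|\phi|Y$, each sixteen times. In the breaking sector it has the singular value $w|\phi|$ sixteen times. Its kinetic term is thus $(f_0/8\pi^2)\,32(\|Y\|^2+w^2)|\nabla\phi|^2$. We make this canonical by choosing $w>0$ with
\begin{align}\label{eq-rho}
\|Y\|^2+w^2=\rho,\qquad \rho=\tfrac72g^2 .
\end{align}
The potential energy density is then $V/(16\rho)$. Put $\tau=\Tr(YY^\dagger)^2$. The bound (\ref{eq-bounds}) says $\|Y\|^2\le\rho/2$, so $w^2\ge\rho/2$ and $\tau\le w^4$.

\subsection{The vacuum}

Let $x=(|\vec t|^2,\,p,\,|\phi|^2)$, with $p$ and $\vec r$ as in (\ref{eq-r}). A polynomial invariant under $U(4)\times SU(2)_L$ depends only on $T$, $\Delta\Delta^\dagger$ and $|\phi|^2$. The invariants of the two $SU(2)_R$ vectors $\vec t$ and $\vec r$ are generated by their scalar products. Hence, up to a constant, each sector contributes a potential of the form
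\begin{align}\label{eq-V}
V=c\cdot x+x^TKx+\lambda|\vec r|^2-2\kappa\,\vec t\cdot\vec r,
\end{align}
with $K$ real and symmetric.

For the matter sector we need only a few facts. The coefficients $K^{\rm m},\lambda^{\rm m},\kappa^{\rm m}$ come from $\Tr(\mathcal{M}\mathcal{M}^\dagger)^2$, so they are independent of $\mu$ and of (\ref{eq-Theta}). The singular values above give $K^{\rm m}_{33}=16\tau$. Finally $c^{\rm m}=c^0-2\mu^2k$, where $c^0$ is independent of $\mu$ and the $k_i\ge0$ are defined by $\Tr\mathcal{M}\mathcal{M}^\dagger=k\cdot x+{\rm const}$.

For the breaking sector, appendix \ref{sec-app} gives
\begin{align}\label{eq-Vb}
K^{\rm b}&=\begin{pmatrix}8(y_1^4+y_2^4+1)&4z^2&16y_2^2w^2\\4z^2&2z^4&0\\16y_2^2w^2&0&16w^4\end{pmatrix},
\qquad \lambda^{\rm b}=8z^4,\qquad \kappa^{\rm b}=16m_2z^2,\\ \nonumber
c^{\rm b}_1&=48(y_1^2m_1^2+m_2^2)-16(y_1^2+y_2^2+1)\mu^2,\\ \nonumber
c^{\rm b}_2&=8z^2(m_2^2+m_3^2-\mu^2),\qquad c^{\rm b}_3=32w^2(m_4^2-\mu^2).
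\end{align}
From now on $c,K,\lambda,\kappa$ denote the sums over both sectors.

The term $\lambda|\vec r|^2$ is the one that caused the instability (\ref{eq-theta}). The cubic term, which comes from the gauge invariant mass $m_2$, can outweigh it. To make this exact, choose $h\ge0$ and $m_H^2\ge0$ with $h\,m_H^2=0$, and put
\[
x^0=(t_0^2,v^2,h),\qquad s=\frac{v^2}{2t_0},\qquad \alpha=\lambda+z^4,\qquad K'=K-\diag(0,\tfrac14z^4,0).
\]
Since $\det\Delta\Delta^\dagger=\frac14p^2-|\vec r|^2$, the potential (\ref{eq-V}) equals
\begin{align}\label{eq-sos}
V={\rm const}+(x-x^0)^TK'(x-x^0)+\alpha\,|\vec r-s\vec t|^2+z^4\det\Delta\Delta^\dagger+m_H^2|\phi|^2
\end{align}
provided that
\begin{align}\label{eq-match}
\kappa=\alpha s,\qquad c=-2K'x^0+(\alpha s^2,\,0,\,m_H^2).
\end{align}

Suppose for the moment that (\ref{eq-match}) holds, that $\alpha>0$, that $K'$ is positive definite, and that exactly one of $h,m_H^2$ is nonzero. All nonconstant terms in (\ref{eq-sos}) are then nonnegative. They vanish together exactly when $x=x^0$, $\Delta$ has rank one, and $\vec r=s\vec t$. We can rotate $\vec t$ to the third axis with $SU(2)_R$, which makes the second row of $\Delta$ vanish. We can then rotate the first row with $SU(4)$, and $\phi$ with $SU(2)_L$. So the absolute minima are the gauge orbit of
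\begin{align}\label{eq-vac}
T=t_0\sigma_3,\qquad \Delta=vE_{11},\qquad \phi=\sqrt h\;1_2 .
\end{align}

The stabilizer of $T$ and $\Delta$ consists of $SU(2)_L$ and the pairs
\[
u_R=\diag(e^{i\theta},e^{-i\theta}),\qquad u_4=\diag(e^{i\theta},u_3),\qquad \det u_3=e^{-i\theta}.
\]
This is the standard model group. For $h>0$ one also needs $u_L=u_R$, which leaves $SU(3)\times U(1)_{\rm em}$. In appendix \ref{sec-app} we check that the minimum is nondegenerate, and that all physical scalars other than the doublet stay massive as $h,m_H^2\to0$.

The doublet sources only the two heavy neutral scalars, namely the radial modes of $T$ and $\Delta$. In these directions $|\vec r-s\vec t|=|\frac12x_2-s\sqrt{x_1}|$. So, apart from $m_H^2x_3$, the potential to second order in $x-x^0$ is the quadratic form
\[
\Omega=K'+\alpha\,\omega\omega^T,\qquad \omega=\Big(-\frac{s}{2t_0},\,\frac12,\,0\Big)^T .
\]
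Eliminating $x_1$ and $x_2$ leaves $m_H^2|\phi|^2+(|\phi|^2-h)^2/(\Omega^{-1})_{33}$, up to higher powers of $|\phi|^2-h$. The low energy self-coupling is therefore $1/\big(16\rho\,(\Omega^{-1})_{33}\big)$. The choice between $m_H^2>0$ and $h>0$ is the sign of the Higgs mass parameter.

It remains to show that the parameters of (\ref{eq-Theta}) can meet all these requirements. Take $y_1^4=(1-\vartheta)z^8$ and $y_2^4=\vartheta z^8$ with $0<\vartheta<1$, and let $P=\diag(z^{-4},z^{-2},1)$. As $z\to\infty$ we have $\alpha=9z^4+O(1)$ and, uniformly in $\vartheta$,
\begin{align}\label{eq-lim}
PK'P\to\begin{pmatrix}8&0&16\sqrt\vartheta\,w^2\\0&\frac74&0\\16\sqrt\vartheta\,w^2&0&16(w^4+\tau)\end{pmatrix}.
\end{align}
The matrix $P\Omega P$ has the same limit with $\frac74$ replaced by $4$. Both limits are positive definite exactly when
\[
\lambda_\infty(\vartheta)=\frac{\tau+(1-2\vartheta)w^4}{\rho}
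\]
is positive, and $\lambda_\infty(\vartheta)$ is then the limit of the low energy self-coupling.

Because $\tau\le w^4$ and $w^2\ge\rho/2$, the range of $\lambda_\infty$ contains $(0,\rho/4)=(0,\frac78g^2)$. Choose a closed interval of $\vartheta$ on which $\lambda_\infty>0$ and whose endpoints give values on either side of $\lambda_H$. For large $z$, $K'$ is positive definite on this whole interval and $\alpha>0$. By continuity, some $\vartheta$ in the interval gives exactly $\lambda_H$.

The first equation in (\ref{eq-match}) is now solved by $m_2=(\alpha s-\kappa^{\rm m})/(16z^2)$. This grows like $z^2$, so we may also assume $m_2>t_0$. We fix such a $z$ and $\vartheta$. The remaining three equations read
\begin{align}\label{eq-masses}
48y_1^2m_1^2&=\big(16(y_1^2+y_2^2+1)+2k_1\big)\mu^2+O(1),\\ \nonumber
8z^2m_3^2&=(8z^2+2k_2)\mu^2+O(1),\\ \nonumber
32w^2m_4^2&=(32w^2+2k_3)\mu^2+O(1).
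\end{align}
The terms $O(1)$ do not depend on $\mu,m_1,m_3,m_4$, and they are affine in $h$ and $m_H^2$. For every sufficiently large $\mu$ these equations have positive solutions, with $m_1>|y_1|t_0$, for all small $h$ and $m_H^2$. This proves property 2 and the scalar part of property 3.

Large $z$ does not mean strong coupling. The kinetic terms of $T$ and $\Delta$ grow like $z^4$ and $z^2$, so their normalized Yukawa couplings stay bounded. It means that these fields couple more weakly to the matter sector than to the breaking sector.

\subsection{Fermion masses}\label{sec-fm}

We evaluate the mass terms at (\ref{eq-vac}) with $\phi=0$. The three blocks of $\Theta$ have determinants $m_1^2-y_1^2t_0^2$, $(m_2^2-t_0^2)m_3^4$ and $-y_2^2t_0^2m_4^2$. None is zero, so the whole breaking sector is heavy, as are the spectators.

Let $\psi_j$ have rows $(\nu_j,u_j)$ and $(e_j,d_j)$, and let $\chi_j$ have columns $(\nu'_j,u'_j)$ and $(e'_j,d'_j)$. Then (\ref{eq-Wm}) becomes
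\begin{align}\label{eq-comp}
\mathcal{W}_{\rm m}={}&m\big(u_2u'_1+u_3u'_2+d_1d'_1+d_3d'_2\big)\\ \nonumber
&+m\big(e_1e'_1+(e_3+S_{21})e'_2+(e_1+e_2)S_{12}\big)\\ \nonumber
&+m\big(\nu_2\nu'_1+\nu_3\nu'_2+(\nu_1+\nu_2+\nu'_2)S_{11}\big)+\tfrac12S_{11}^TMS_{11}-\tfrac12S_{22}^TMS_{22}.
\end{align}
The charged components of $S$ drop out of the $M$ term because $M$ is symmetric. The massless charged states are $Q$, $u_1$, $d_2$ and $(e_3-S_{21})/\sqrt2$. They are exactly three standard model families. The last term of (\ref{eq-Wm}) gives them the Yukawa matrices $Y_1=Y_u$, $Y_2=Y_d$ and $Y_3/\sqrt2=Y_e$.

The neutral mass matrix is invertible whenever $M$ is. To see this, set the derivatives of the last line of (\ref{eq-comp}) to zero. Those with respect to $\nu_1,\nu_3,\nu'_1$ give $S_{11}=\nu'_2=\nu_2=0$. Those with respect to $\nu_2,\nu'_2,S_{11}$ then give $\nu'_1=\nu_3=\nu_1=0$, and the remaining one gives $S_{22}=0$.

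Now restore $\phi$, and let $\ell=(Q\phi^\dagger)_{11}$ be the family vector of lepton doublets contracted with the Higgs field. The neutral fields acquire the sources $\sum_j\nu_j^TY_j^T\ell$. The fields $\nu_1,\nu_3,\nu'_1$ act as Lagrange multipliers and impose
\[
S_{11}=-Y_1^T\ell/m,\qquad \nu'_2=-Y_3^T\ell/m,\qquad \nu_2=0.
\]
What remains is $\frac12\ell^TC\ell$, with
\begin{align}\label{eq-C}
C=\frac{Y_1Y_3^T+Y_3Y_1^T}{m}+\frac{Y_1MY_1^T}{m^2}.
\end{align}
The prescribed $C$ is obtained with
\[
M=m^2\,Y_1^{-1}\Big(C-\frac{Y_1Y_3^T+Y_3Y_1^T}{m}\Big)(Y_1^T)^{-1}.
\]
The determinant of the middle factor is a polynomial in $1/m$ with constant term $\det C\ne0$. So $M$ is invertible for all but finitely many $m$, and we choose any such $m>0$. This completes the proof of Result \ref{res-main}.

\section{Proton Decay}

The new model contains a colored scalar and many colored fermions, so the question of proton decay has to be asked again. Accidental baryon number is familiar in ordinary Pati-Salam models with suitable scalars \cite{PS,MW}. For the spectral models, the absence of particular diquark couplings was observed in \cite{AMST}, and the tree level vertices up to dimension nine were checked in \cite{Karimi}. A single symmetry accounts for both observations.

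\begin{result}\label{res-B}
Consider any finite geometry over $\mathcal{A}$ in which $V_{\bar4}$ does not occur as an index of the bimodules, with or without the first order condition. Baryon number is a symmetry of the complete classical action and of every vacuum that preserves color. Proton decay and neutron-antineutron oscillation therefore vanish to all orders of perturbation theory.
\end{result}

This covers both the usual Hilbert space and the geometry of Result \ref{res-main}. Take the constant unitary
\[
b(\theta)=\big(1,\,1,\,\diag(1,e^{-i\theta/3},e^{-i\theta/3},e^{-i\theta/3})\big)\in\mathcal{A},\qquad b(\theta)\hat b(\theta)=e^{i\theta B}.
\]
The generator $B$ is $\frac13$ on quarks, $-\frac13$ on antiquarks and zero on leptons. The operator $e^{i\theta B}$ commutes with $J$ and $\gamma$, maps fluctuations to fluctuations, and preserves the unimodularity condition on the gauge fields. So it leaves the fermionic action and the untruncated trace $\Tr f(D_A/\Lambda)$ invariant. Unimodularity removes the gauge boson of the $U(1)$ in $U(4)$, but not the global symmetry.

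On every bimodule $(i,j)$ that occurs, the eigenvalues of $B$ lie in $\{0,\pm\frac13\}$. Its eigenvalues on operators therefore lie in $\{0,\pm\frac13,\pm\frac23\}$. Now $b(2\pi)$ belongs to the center of color $SU(3)$. A color invariant $\Phi$ can thus have only components with integer $B$, and the only integer available is zero. Hence the vacuum preserves $B$, and every propagator and vertex of the expansion around it conserves $B$. This proves the result. In particular, a diquark and a leptoquark cannot mix, whatever their masses.

As in the standard model, the current of $B$ is anomalous. We have $B=\frac14\big(F+(B-L)\big)$, where $B-L$ is a gauge generator and $F$ is $+1$ on $(R,4)$ and $-1$ on $(4,R)$ and $(4,L)$. Vector-like pairs do not contribute to the anomaly of $F$, and the $SU(4)$ anomaly cancels between $Q$ and the remaining $\psi$. An instanton of either $SU(2)$ has four zero modes for each of the three chiral families, so it changes $B$ by three units. These vertices do not make a single proton decay either.

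\section{Conclusion}

The spectral action can break Pati-Salam symmetry to the standard model. This needs neither a larger algebra nor a potential added by hand, and the first order condition can be kept. With the usual Hilbert space the breaking is impossible, since a tachyonic leptoquark is present for every Dirac operator. Vector-like fermions allow an adjoint scalar, and their gauge invariant masses generate the cubic term that aligns the VEVs. The resulting model has the least possible number of scalars among first order geometries, one light doublet, unified gauge couplings and conserved baryon number at every perturbative order.

The result has limits. It concerns the tree level potential (\ref{eq-lag}) at the scale where the spectral action is imposed. We have not computed the running or the thresholds, and the theorem requires $\lambda_H>0$ at that scale. The light doublet needs the usual tuning, and placing the other VEVs far below $\mu$ needs further tuning. The couplings are accommodated rather than predicted.

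The geometry is necessarily non-orientable, and it lies outside the irreducible class from which the algebra (\ref{eq-alg}) was first derived \cite{CC08}. Its fermion content was chosen to keep the proof short. There are $344$ Weyl fermions, of which $132$ only equalize the gauge couplings. It remains open how small this number can be made, and whether a geometric principle selects the additional bimodules.

\section*{Appendix}
\appendix

\section{Terms in the potential}\label{sec-app}

The mass term $\tr(\zeta\zeta'\Theta)$ contains two Dirac copies of $\Theta$, one for each component of $V_L$. Each singular value of $\Theta$ thus occurs four times in $\mathcal{M}$, and $V^{\rm b}=4\tr(\Theta\Theta^\dagger-\mu^2)^2$. We compute the trace block by block and drop constants.

The first block has eigenvalues $m_1\pm y_1|\vec t|$ and gives
\[
2y_1^4x_1^2+4y_1^2(3m_1^2-\mu^2)x_1 .
\]

For the second block, the upper left entry of $\Theta\Theta^\dagger-\mu^2$ is
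\[
\big(m_2^2+x_1+\tfrac12z^2x_2-\mu^2\big)+\big(z^2\vec r-2m_2\vec t\,\big)\cdot\vec\sigma ,
\]
the off-diagonal entries are $zm_3\Delta$ and its adjoint, and the lower right entry is constant. The trace of the square is
\begin{align*}
&2\big(x_1+\tfrac12z^2x_2\big)^2+2z^4|\vec r|^2-8m_2z^2\,\vec t\cdot\vec r\\
&\qquad+4(3m_2^2-\mu^2)x_1+2z^2(m_2^2+m_3^2-\mu^2)x_2 .
\end{align*}

The third block $\Theta_3$ is Hermitian. Using $T^2=x_1$, $\phi\phi^\dagger=x_3$ and $\tr T=0$,
\begin{align*}
\tr\Theta_3^2&=2y_2^2x_1+4w^2x_3+2m_4^2,\\
\tr\Theta_3^4&=2y_2^4x_1^2+8y_2^2w^2x_1x_3+4w^4x_3^2+8m_4^2w^2x_3+2m_4^4 .
\end{align*}
Its contribution is $\tr\Theta_3^4-2\mu^2\tr\Theta_3^2$. Adding the three blocks and multiplying by four gives (\ref{eq-Vb}).

For the Hessian, expand (\ref{eq-sos}) around (\ref{eq-vac}) with
\[
\vec t=(\tau_1,\tau_2,t_0+\tau_3),\qquad
\Delta=\begin{pmatrix}v+\delta_\nu&\delta_u\\ \delta_e&\delta_d\end{pmatrix},\qquad \delta_u,\delta_d\in\mathbb{C}^3 .
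\]
The quadratic terms are
\begin{align*}
\delta x^TK'\,\delta x+\alpha\big(v\operatorname{Re}\delta_\nu-s\tau_3\big)^2+\alpha\,\big|v\delta_e-s(\tau_1+i\tau_2)\big|^2
+z^4v^2|\delta_d|^2+m_H^2|\delta\phi|^2,
\end{align*}
where $\delta x=\big(2t_0\tau_3,\ 2v\operatorname{Re}\delta_\nu,\ \sqrt h\operatorname{Re}\tr\delta\phi\big)$.

Since $K'$ and $\alpha$ are positive, the kernel is parametrized by $\operatorname{Im}\delta_\nu$, $\delta_u$ and $(\tau_1,\tau_2)$ when $m_H^2>0$. These are $1+6+2=9$ real directions. When $h>0$, the three imaginary components of $\delta\phi$ are added. The gauge orbits have dimensions $21-12=9$ and $21-9=12$ respectively, so in both cases the kernel is exactly the tangent space of the orbit.

Besides the doublet, the physical scalars are two real neutral singlets, one complex singlet of unit charge, and the color triplet $\delta_d$ of charge $-\frac13$. Their masses stay positive as $h,m_H^2\to0$.

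\end{document}
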